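\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\grad}{\nabla}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Short Proofs of the Critical Mass Theorems for Inhomogeneous Patlak-Keller-Segel Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bedrossian and Kim determined the critical mass of the $L^1$-critical Patlak-Keller-Segel system in dimensions $d\ge3$ when the diffusivity of the chemo-attractant varies in space. We give short proofs of their theorems on global existence, mass concentration and finite time blow-up. The subcritical and concentration results come from testing the equation for the chemo-attractant. The two radial results each come from differentiating one functional and applying Young's inequality. We use no pseudo-differential operators, concentration compactness, covering theorems, mass comparison or viscosity solutions. The proofs need less regularity of the coefficients, and blow-up no longer requires monotone diffusivity or a vanishing decay rate.
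\end{abstract}

\section{Introduction}
Parabolic-elliptic Patlak-Keller-Segel (PKS) models describe a population that diffuses while drifting toward a chemical of its own production. This paper concerns the $L^1$-critical model in an inhomogeneous medium,
\begin{equation}\label{def:PKS}
\left\{
\begin{array}{l}
u_t+\grad\cdot(u\grad c)=\Delta u^m,\qquad m:=2-2/d,\quad d\ge3,\\
-\grad\cdot(a(x)\grad c)+\gamma(x)c=u,\\
0\le u(0)=u_0\in L^1(\Real^d;(1+|x|^2)dx)\cap L^\infty(\Real^d).
\end{array}
\right.
\end{equation}
Throughout, the coefficients satisfy
\begin{equation}\label{hyp}
a\in C^1,\qquad a,\grad a,\gamma\in L^\infty,\qquad \bar a:=\inf a>0,\qquad\gamma\ge0.
\end{equation}
Solutions conserve the mass $M:=\int u_0\,dx$ and dissipate the free energy
\[
\F(u):=\frac1{m-1}\int u^m\,dx-\frac12\int uc\,dx .
\]

For $a\equiv1$ and $\gamma\equiv0$, Blanchet, Carrillo and Lauren\c cot \cite{BCL} found the mass $M_\star$ above which blow-up becomes possible. Bedrossian and Kim \cite{BK} showed that for variable coefficients its role is played by
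\[
M_c:=\bar a^{d/2}M_\star .
\]
Their result has four parts. Solutions with $M<M_c$ are global and bounded. Blow-up near a point $x$ concentrates at least the mass $a(x)^{d/2}M_\star$. Radial solutions with $M=M_c$ are global and bounded. For suitable radial coefficients, every $M>M_c$ admits finite time blow-up. We reprove all four parts. We know of no other proof for variable coefficients; see \cite{EFS} for recent work with constant coefficients.

The first two parts require a sharp bound on $\int uc\,dx$. In \cite{BK} it is obtained from a pseudo-differential parametrix and an expansion of its kernel. It is then localized, building on \cite{BCM}, by iterating both the concentration compactness lemma and the Besicovitch covering theorem. We instead use the Hardy-Littlewood-Sobolev (HLS) inequality in a dual form, where the coefficient enters only through the local quantity $a|\grad c|^2$. The subcritical theorem is then immediate, and localization takes a single average over the translates of a cut-off. The tools are known. The dual form is used for other chemotaxis systems in \cite{BL,LW}, the truncation of $c$ is Stampacchia's \cite{St}, and the average is a continuous version of the IMS localization formula \cite{CFKS}.

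Blow-up is proved in \cite{BK} by comparing the mass function of the solution with that of a shrinking stationary profile. The comparison requires an approximation by positive solutions, stability of the blow-up time, and a viscosity argument for positivity. We replace all of this with a virial inequality that holds directly for weak solutions. The closest earlier argument is due to Cie\'slak and Lauren\c cot \cite{CL}. Extending Nagai's moment method \cite{Na}, they integrate a power of the mass outside a ball and obtain blow-up above an explicit mass. Our contribution is to replace the power by a function built from the stationary profile, which gives the sharp threshold.

At the critical mass, \cite{BK} combines the concentration theorem with a second comparison argument, related to those in \cite{KY,Yao}. We show that exchanging the solution and the profile in our virial functional gives a non-increasing quantity that controls $\int uc\,dx$. In the plane, a different second Lyapunov functional built from the stationary states was found in \cite{BCC}.

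\subsubsection*{Notation}
We write $\norm{\cdot}_p$ for the norm of $L^p(\Real^d)$, and $B_r(y)$ for an open ball, with $B_r=B_r(0)$. The space $\dot H^1$ consists of the $\phi\in L^{2d/(d-2)}$ with $\grad\phi\in L^2$. The fundamental solution of $-\Delta$ is $\N(x)=c_d|x|^{2-d}$. All constants, including those implicit in $\lesssim$, may depend on $d,a,\gamma$ and $M$. The H\"older and Sobolev inequalities give
\begin{equation}\label{ineq:FK}
\int\phi^2\,dx\lesssim|\{\phi\ne0\}|^{2/d}\int|\grad\phi|^2\,dx,\qquad\phi\in\dot H^1 .
\end{equation}

\subsection{Background}
Besides linear elliptic theory we use two published results, both of which are also taken as background in \cite{BK}. No result proved in \cite{BK} is used.

\begin{definition}[Weak Solution]
A weak solution of \eqref{def:PKS} on $[0,T]$ is a non-negative $u\in L^\infty(0,T;L^1\cap L^\infty)$ with $\grad u^m,\,u\grad c\in L^2((0,T)\times\Real^d)$ and
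\[
u_t=\grad\cdot j\quad\text{in }L^2(0,T;\dot H^{-1}),\qquad j:=\grad u^m-u\grad c .
\]
Here $c(t)$ solves the second equation of \eqref{def:PKS} in the strong sense and tends to zero at infinity.
\end{definition}

\begin{theorem}[Local Theory \cite{BR,BRB}]\label{thm:local}
Problem \eqref{def:PKS} has a unique weak solution $u\in C([0,T_+);L^1)$, with maximal existence time $T_+\in(0,\infty]$. It conserves mass and satisfies
\begin{equation}\label{ineq:energy}
\F(u(t))+\int_0^t\!\!\int\frac{|j|^2}{u}\,dx\,ds\le\F(u_0),\qquad t<T_+ .
\end{equation}
If $\sup_{t<T_+}\norm{u(t)}_m<\infty$, then $T_+=\infty$ and $u\in L^\infty(\Real^+\times\Real^d)$.
\end{theorem}

\begin{theorem}[Sharp HLS Inequality and Stationary Profile {\cite[Lemma 3.2, Proposition 3.5]{BCL}}]\label{thm:HLS}
There is a smallest finite constant $C_\star$ such that
\begin{equation}\label{ineq:HLS}
\int f\,\N*f\,dx\le c_dC_\star\norm f_1^{2/d}\norm f_m^m,\qquad 0\le f\in L^1\cap L^m .
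\end{equation}
Set $M_\star:=\big(2/((m-1)C_\star c_d)\big)^{d/2}$. There is a continuous, radial, non-increasing function $V$ of mass $M_\star$, positive and $C^1$ in $B_1$ and zero outside, such that $\grad V^m=V\grad\N*V$.
\end{theorem}

We also recall the standard facts about $c$. If $0\le u\in L^1\cap L^\infty$, then $c$ is non-negative, belongs to $X:=\{\phi\in\dot H^1:\int\gamma\phi^2dx<\infty\}$, and satisfies
\begin{gather}
\int(a\grad c\cdot\grad\phi+\gamma c\phi)\,dx=\int u\phi\,dx\qquad\text{for all }\phi\in X,\label{eq:weakc}\\
\norm c_\infty+\norm{\grad c}_\infty\lesssim\norm u_1+\norm u_\infty .\label{ineq:gradc}
\end{gather}
Indeed, the Lax-Milgram solution of \eqref{eq:weakc} is non-negative and obeys $\norm c_{2d/(d-2)}\lesssim\norm u_{2d/(d+2)}$. Interior $W^{2,p}$ estimates on unit balls give \eqref{ineq:gradc}. This solution therefore vanishes at infinity, and the maximum principle identifies it with $c$ (see \cite[Chapters 8 and 9]{GT}).

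\subsection{Summary of Results}
The following statements contain Theorems 5, 6, 7 and 8 of \cite{BK}, in that order. The first three are proved there for smooth $a$ and $\gamma$ with all derivatives bounded. Here \eqref{hyp} suffices.

\begin{theorem}[Global Existence at Subcritical Mass]\label{thm:GE}
If $M<M_c$, then $T_+=\infty$ and $u\in L^\infty(\Real^+\times\Real^d)$.
\end{theorem}

\begin{theorem}[Mass Concentration]\label{thm:conc}
Let $t_k\nearrow T_+$, and suppose that either $T_+<\infty$ or $\norm{u(t_k)}_\infty\to\infty$. Then there are points $x_k$ and radii $r_k\to0$ such that
\[
\liminf_{k\to\infty}\ a(x_k)^{-d/2}\int_{B_{r_k}(x_k)}u(t_k,x)\,dx\ge M_\star .
\]
In particular,
\begin{equation}\label{ineq:conc}
\lim_{r\to0}\,\limsup_{k\to\infty}\int_{B_r(x_k)}u(t_k,x)\,dx\ge M_\star\liminf_{k\to\infty}a(x_k)^{d/2}.
\end{equation}
\end{theorem}

\begin{remark}
Blow-up at $T_+=\infty$ is not defined explicitly in \cite{BK}. We take it to mean $\norm{u(t)}_\infty\to\infty$, so that Theorem \ref{thm:conc} applies to every sequence of times. In any case \eqref{ineq:conc} is false when $\norm{u(t_k)}_\infty$ is bounded. After passing to a subsequence, the theorem therefore covers every sequence for which \eqref{ineq:conc} can hold.
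\end{remark}

\begin{theorem}[Global Existence at Critical Mass]\label{thm:crit}
If $a$, $\gamma$ and $u_0$ are radial and $M=M_c$, then $T_+=\infty$ and $u\in L^\infty(\Real^+\times\Real^d)$.
\end{theorem}

\begin{theorem}[Finite Time Blow-Up]\label{thm:blowup}
Let $a$, $\gamma$ and $u_0$ be radial, with $M>a(0)^{d/2}M_\star$. Then the solution with initial data $\lambda^{-d}u_0(x/\lambda)$ has $T_+<\infty$ for all sufficiently small $\lambda>0$. If $a$ is constant and $\gamma\equiv0$, this holds for every $\lambda>0$.
\end{theorem}

\begin{remark}
When $a(0)=\bar a$, Theorem \ref{thm:blowup} gives blow-up at every mass $M>M_c$. In \cite{BK} it is assumed in addition that $\gamma\equiv0$ and that $a$ is non-decreasing near the origin. The last assertion of Theorem \ref{thm:blowup} also contains \cite[Theorem 9]{BK}, without the hypotheses that $u_0$ be continuous and positive at the origin. It includes data of arbitrarily large free energy: for mass $M$ spread over the shell $1<|x|<1+\e$, the integral $\int u_0^m\,dx$ diverges as $\e\to0$, while $\N*u_0\le c_dM$. We do not reprove the barrier criterion \cite[Proposition 1]{BK}; the criterion \eqref{ineq:time} below takes its place.
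\end{remark}

\section{Global Existence}\label{sec:GE}

\subsection{The HLS Inequality in Dual Form}
Let $0\le f\in L^1\cap L^\infty$, $\phi\in\dot H^1$ and $\alpha>0$. We have $\int f\phi\,dx=\int\grad(\N*f)\cdot\grad\phi\,dx$ and $\norm{\grad\N*f}_2^2=\int f\,\N*f\,dx$. Young's inequality, \eqref{ineq:HLS} and the definition of $M_\star$ therefore give
\begin{equation}\label{ineq:dual}
\int f\phi\,dx\le\frac1{m-1}\left(\frac{\norm f_1}{\alpha^{d/2}M_\star}\right)^{2/d}\int f^m\,dx+\frac\alpha2\int|\grad\phi|^2\,dx .
\end{equation}

\subsection{Proof of Theorem \ref{thm:GE}}
\begin{proof}
Take $f=u(t)$, $\phi=c(t)$ and $\alpha=\bar a$ in \eqref{ineq:dual}. By \eqref{eq:weakc}, the last term is at most $\frac12\int uc\,dx$. Hence
\[
\F(u_0)\ge\F(u(t))\ge\frac{1-(M/M_c)^{2/d}}{m-1}\int u^m(t)\,dx,
\]
and Theorem \ref{thm:local} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conc}}
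We repeat this argument on balls. The ratio of the local mass to the local critical mass is measured by
\[
\Theta_r(u):=\sup_{y\in\Real^d}\frac{\int_{B_r(y)}u\,dx}{M_\star\inf_{B_r(y)}a^{d/2}} .
\]

\begin{lemma}[Local Coercivity]\label{lem:coercive}
Given $r>0$ and $\theta\in(0,1)$, there are $\delta,C>0$ such that
\[
\F(u)\ge\delta\int u^m\,dx-C
\]
for every bounded $u\ge0$ of mass $M$ with $\Theta_r(u)\le\theta$.
\end{lemma}

\begin{proof}
Let $w:=(c-\ell)_+$, with a level $\ell>0$ to be chosen. Testing \eqref{eq:weakc} with $w$ and with $\min(c,\ell)$ gives
\begin{equation}\label{ineq:trunc}
\int a|\grad w|^2\,dx\le\int uw\,dx,\qquad\int a|\grad\min(c,\ell)|^2\,dx\le\ell M .
\end{equation}
By the second bound and Sobolev's inequality, $\ell^2|\{w>0\}|^{1-2/d}\lesssim\ell$. The first bound and \eqref{ineq:FK} then give
\begin{equation}\label{ineq:small}
\int aw^2\,dx\lesssim\ell^{-2/(d-2)}\int uw\,dx .
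\end{equation}

Fix $\e>0$ with $1-4\e>\theta^{2/d}$. Choose $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$ and $\int\chi\,dx\ge(1-\e)|B_r|$, and write $\chi_y=\chi(\cdot-y)$. With $f=u\mathbf 1_{B_r(y)}$, $\phi=\chi_yw$ and $\alpha=\inf_{B_r(y)}a$, inequality \eqref{ineq:dual} yields
\[
\int\chi_yuw\,dx\le\frac{\theta^{2/d}}{m-1}\int_{B_r(y)}u^m\,dx+\frac12\int a\,|\chi_y\grad w+w\grad\chi_y|^2\,dx .
\]
Integrate over $y\in\Real^d$ and divide by $|B_r|$. The cross term vanishes because $\int\chi\grad\chi\,dx=0$, so
\[
(1-\e)\int uw\,dx\le\frac{\theta^{2/d}}{m-1}\int u^m\,dx+\frac12\int a|\grad w|^2\,dx+\frac{\norm{\grad\chi}_2^2}{2|B_r|}\int aw^2\,dx .
\]
By \eqref{ineq:trunc} and \eqref{ineq:small} we can fix $\ell$, independently of $u$, so that the last two terms total at most $(\frac12+\e)\int uw\,dx$. Since $c\le w+\ell$, we conclude that
\[
\frac12\int uc\,dx\le\frac{\theta^{2/d}}{1-4\e}\cdot\frac1{m-1}\int u^m\,dx+\frac{\ell M}2 .\qedhere
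\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
It suffices to show that $\liminf_k\Theta_r(u(t_k))\ge1$ for each $r>0$. The same then holds with $r=r_k$, if $r_k\to0$ slowly enough. We choose $x_k$ attaining the supremum in $\Theta_{r_k}(u(t_k))$ to within $1/k$, and note that $a(x_k)^{-1}\inf_{B_{r_k}(x_k)}a\to1$ by \eqref{hyp}.

Suppose instead that $\Theta_{2r}(u(t_k))\le\theta<1$ for some $r$, along a subsequence. By Lemma \ref{lem:coercive}, $\F(u(t_k))$ is bounded below, so \eqref{ineq:energy} gives
\[
D:=\int_0^{T_+}\!\!\int\frac{|j|^2}u\,dx\,dt<\infty .
\]
Test the equation with a function $\psi$ satisfying $\mathbf 1_{B_r(y)}\le\psi\le\mathbf 1_{B_{2r}(y)}$ and $|\grad\psi|\le1/r$. By the Cauchy-Schwarz inequality,
\[
\int_{B_r(y)}u(t)\,dx\le\int_{B_{2r}(y)}u(t_k)\,dx+\frac{(MD|t-t_k|)^{1/2}}r .
\]
Hence there is $\tau\in(0,1]$, independent of $k$, such that $\Theta_r(u(t))\le(1+\theta)/2$ for all $t\in[0,T_+)$ with $|t-t_k|\le\tau$. By Lemma \ref{lem:coercive} and \eqref{ineq:energy}, $\norm{u(t)}_m$ is bounded at these times, uniformly in $k$.

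If $T_+<\infty$, these times cover a left neighborhood of $T_+$, which contradicts Theorem \ref{thm:local}. If $T_+=\infty$, the usual parabolic smoothing effect (Lemma \ref{lem:smoothing} in the Appendix) bounds $\norm{u(t_k)}_\infty$, contrary to the hypothesis.
\end{proof}

\section{Finite Time Blow-Up}\label{sec:BU}
In this section and the next, $a$, $\gamma$ and $u_0$ are radial. By uniqueness, so are $u$ and $c$.

\subsection{Preliminaries: The Mass Function and the Profile}
We regard radial functions as functions of the volume $v=|B_r|$, so that $dx$ becomes $dv$ on $(0,\infty)$. Note that $|\partial B_r|^2=\kappa v^m$, where $\kappa:=d^2|B_1|^{2/d}$. As in \cite{JL}, introduce the mass function $Q(t,v):=\int_0^vu(t,v')\,dv'$. Testing \eqref{def:PKS} with radial functions gives
\begin{equation}\label{eq:Q}
Q_v=u,\qquad Q_t=\kappa v^m(u^m)_v+qu,\qquad q:=-\kappa v^mc_v=\frac1a\Big(Q-\int_0^v\gamma c\,dv'\Big).
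\end{equation}
Since $j$ and $\grad u^m$ are square integrable,
\begin{equation}\label{eq:reg}
v^{-m/2}Q_t,\ \ v^{m/2}(u^m)_v\in L^2((0,T)\times(0,\infty))\qquad\text{for }T<T_+ .
\end{equation}
Thus $Q$ is locally absolutely continuous in $t$ for a.e.\ $v$, and $u^m$ is locally absolutely continuous in $v$ for a.e.\ $t$. No further regularity will be needed.

Because $\gamma c\ge0$, we have $q\le Q/\bar a$. Integrating $c_v$ from infinity gives $c\lesssim v^{1-m}$, and hence $\int_0^v\gamma c\,dv'\lesssim v^{2/d}$. Also $|a-a(0)|\lesssim v^{1/d}$. So for each $\eta>0$ there is $C_\eta\ge0$ such that
\begin{equation}\label{ineq:q}
\frac Q{a(0)}-\eta-C_\eta v\le q\le\frac Q{\bar a}.
\end{equation}
The constant $C_\eta$ depends on the solution only through $M$. If $a$ is constant and $\gamma\equiv0$, we take $C_\eta=0$.

Next let $A:=(M/M_\star)^{2/d}$ and $W:=A^{d/2}V$. By Theorem \ref{thm:HLS}, $W$ has mass $M$ and
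\[
\kappa v^m(W^m)_v=-\frac WA\int_0^vW\,dv' .
\]
Let $h:[0,M]\to[0,|B_1|]$ be the inverse of the mass function of $W$, and put $P(s):=W(h(s))^m$. Both $h$ and $P$ are monotone, continuous on $[0,M]$ and $C^1$ on $(0,M)$, hence absolutely continuous. From $h'=1/W(h)$ we get
\begin{equation}\label{eq:hP}
P\,(h')^m=1,\qquad\kappa h^mP'=-\frac sA,\qquad h(0)=P(M)=0 .
\end{equation}
Moreover $h$ is convex with $h'(0)>0$, so $s\lesssim h(s)\lesssim s$. An integration by parts gives
\begin{equation}\label{eq:I}
\kappa\int_0^M(h')^{1-m}\,ds=\kappa\int_0^Mh'P\,ds=\frac IA,\qquad\text{where }I:=\int_0^Ms\,h^{1-m}\,ds\in(0,\infty).
\end{equation}

\subsection{A Weighted Virial Inequality}
We follow the $d$-th moment of $u$, with the extra weight $h(Q)^{1-m}$ regularized at $Q=0$ and $Q=M$.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
The hypothesis on the mass says that $A>a(0)$. For small $\e>0$, let $\zeta$ be a smooth non-increasing function equal to $1$ on $[0,M-2\e]$ and to $0$ on $[M-\e,M]$. Set
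\[
g:=\zeta\,(h+\e)^{1-m}\in C^1([0,M]).
\]
By dominated convergence, $\int_0^Msg\,ds\to I$ as $\e\to0$. We can therefore fix $\e$, and then $\eta>0$, so that
\[
\delta:=\int_0^M\Big(\frac s{a(0)}-\eta\Big)g(s)\,ds-\frac IA>0 .
\]
For $z\ge0$ and $s\in[0,M)$, put $\xi:=zh'/(h+\e)$. Since $\zeta'\le0$, Young's inequality gives
\begin{equation}\label{ineq:Young}
g'z^m+mgz^{m-1}\le\zeta\,(h')^{1-m}\big(m\xi^{m-1}-(m-1)\xi^m\big)\le(h')^{1-m}.
\end{equation}

Let $G(s):=\int_s^Mg\,ds'$. For any radial solution of mass $M$, define
\[
J(t):=\int_0^\infty G(Q)\,dv=\int_0^\infty v\,g(Q)\,u\,dv\ge0 .
\]
Since $u\in C([0,T_+);L^1)$, both $G(Q)$ and $g(Q)$ vanish for large $v$, locally uniformly in $t$. By \eqref{eq:reg}, $J$ is locally absolutely continuous with $J'=-\int_0^\infty g(Q)Q_t\,dv$. Insert \eqref{eq:Q} and integrate by parts. There is no boundary term at $v=0$, because $u$ is bounded. We obtain
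\[
J'=\kappa\int_0^\infty\Big(g'(Q)(vu)^m+mg(Q)(vu)^{m-1}\Big)u\,dv-\int_0^\infty g(Q)\,q\,u\,dv .
\]
Apply \eqref{ineq:Young} with $z=vu$ to the first integral and \eqref{ineq:q} to the second. After the substitution $s=Q$, $ds=u\,dv$, identity \eqref{eq:I} gives
\[
J'\le\kappa\int_0^M(h')^{1-m}\,ds-\int_0^M\Big(\frac s{a(0)}-\eta\Big)g\,ds+C_\eta J=-\delta+C_\eta J .
\]
If $C_\eta J(0)<\delta$, it follows that $J'\le C_\eta J(0)-\delta<0$ for a.e.\ $t<T_+$. As $J\ge0$, we conclude that
\begin{equation}\label{ineq:time}
C_\eta J(0)<\delta\quad\Longrightarrow\quad T_+\le\frac{J(0)}{\delta-C_\eta J(0)} .
\end{equation}
Replacing $u_0$ by $\lambda^{-d}u_0(x/\lambda)$ multiplies $J(0)$ by $\lambda^d$ and leaves $\delta$ and $C_\eta$ unchanged. The condition in \eqref{ineq:time} therefore holds for small $\lambda$, and for every $\lambda$ when $C_\eta=0$.
\end{proof}

\section{Global Existence at Critical Mass}\label{sec:crit}
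Write $y:=h(Q)$. Apart from the regularization, $J$ is $\int v\,y^{1-m}u\,dv$. We now use a multiple of $\int y\,v^{1-m}u\,dv$, in which $v$ and $y$ have changed places.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Here $A=\bar a$. Define
\[
K(t):=\int_0^\infty H(Q)\,v^{-m}\,dv,\qquad H(s):=\int_0^sh\,ds' .
\]
Both $Q$ and $y$ are $O(\min(v,1))$, locally uniformly in $t$, and $1<m<2$. So $K$ is finite and $v^{-m/2}y\in L^2(dv)$, with locally uniform bounds. By \eqref{eq:reg}, $K$ is locally absolutely continuous with $K'=\int_0^\infty v^{-m}y\,Q_t\,dv$.

Let $p:=P(Q)$. Since $Q$ is Lipschitz and monotone in $v$, the functions $y$ and $p$ are locally absolutely continuous in $v$. They satisfy
\[
u^m=p\,y_v^m,\qquad\frac{Qu}{\bar a}=-\kappa y^mp_v\qquad\text{for a.e. }v .
\]
This follows from \eqref{eq:hP} where $0<Q<M$, and elsewhere $u=y_v=p_v=0$ a.e. Using \eqref{eq:Q} and $q\le Q/\bar a$, and integrating by parts, we find
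\begin{align*}
K'&\le\kappa\int_0^\infty\Big(y\,(u^m)_v-v^{-m}y^{m+1}p_v\Big)\,dv\\
&=-\kappa\int_0^\infty p\,\Big(y_v^{m+1}-(m+1)\Big(\frac yv\Big)^my_v+m\Big(\frac yv\Big)^{m+1}\Big)\,dv\le0 .
\end{align*}
The last step is Young's inequality. The boundary terms $yu^m$ and $v^{-m}y^{m+1}p$ are $O(v)$ at the origin. They tend to zero along a sequence $v\to\infty$, because $y$ and $p$ are bounded and $u^m$ is integrable.

Finally, since $H(s)\gtrsim s^2$,
\[
\int uc\,dx=-\int_0^\infty Qc_v\,dv=\int_0^\infty\frac{Qq}{\kappa v^m}\,dv\le\frac1{\kappa\bar a}\int_0^\infty\frac{Q^2}{v^m}\,dv\lesssim K(t)\le K(0).
\]
Now \eqref{ineq:energy} bounds $\norm{u(t)}_m$ uniformly in time, and Theorem \ref{thm:local} applies.
\end{proof}

\section*{Appendix: The Smoothing Effect}
The following estimate is used only for the case $T_+=\infty$ of Theorem \ref{thm:conc}. Its proof is De Giorgi's classical iteration, included for completeness.

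\begin{lemma}\label{lem:smoothing}
Let $0<\tau\le1$ and $[t_0,t_0+\tau]\subset[0,T_+)$. If $\int u^m(t)\,dx\le E$ on this interval, then $\norm{u(t_0+\tau)}_\infty\le C(E)/\tau$.
\end{lemma}

\begin{proof}
Shift time so that $t_0=0$, and let $N:=\sup_{0<t\le\tau}t\norm{u(t)}_\infty<\infty$. We assume that $N\ge1$ is large in terms of $E$ and derive a contradiction. By \eqref{ineq:gradc},
\[
-\Delta c=a^{-1}(u+\grad a\cdot\grad c-\gamma c)\le CN/t .
\]
For $N/4\le k\le N$, set
\[
w:=\Big(u-\frac kt\Big)_+,\qquad Y(t):=\int w^2\,dx,\qquad\omega(k):=\sup_{0<t\le\tau}\int_{\{u(t)>k/t\}}u(t)\,dx\le Ek^{1-m}.
\]
The function $w$ vanishes for small $t$ and is a Lipschitz function of $u^m$. It is thus an admissible test function, the chain rule in time being justified by Steklov averaging. Since $u\grad w=\grad(w^2/2+kw/t)$, we get
\[
\frac{Y'}2+m\Big(\frac kt\Big)^{m-1}\!\int|\grad w|^2\,dx\le-\int\Big(\frac{w^2}2+\frac{kw}t\Big)\Delta c\,dx+\frac k{t^2}\int w\,dx\le\frac{CN^2}{t^2}\int w\,dx .
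\]
Suppose that $\omega(k)>0$. We have $|\{w>0\}|\le4t\omega(k)/N$. Apply \eqref{ineq:FK} on the left, noting that $m-1+2/d=1$, and the Cauchy-Schwarz and Young inequalities on the right. This gives
\[
Y'+\frac\Lambda tY\le\frac{CN^3\omega(k)}{\Lambda t^2},\qquad\Lambda:=c_0N\omega(k)^{-2/d},
\]
for a constant $c_0>0$. Since $\omega(k)\le M$ and $N$ is large, $\Lambda\ge2$. Multiplying by $t^\Lambda$ and integrating, we find $Y(t)\lesssim(N/t)\,\omega(k)^{1+4/d}$. This bound is trivial if $\omega(k)=0$. For $l>k$, Chebyshev's inequality and $u\le N/t$ now give
\[
\omega(l)\le\sup_{0<t\le\tau}\frac Nt\cdot\frac{t^2Y(t)}{(l-k)^2}\lesssim\frac{N^2}{(l-k)^2}\,\omega(k)^{1+4/d}.
\]
The numbers $\omega_n:=\omega(N/2-2^{-n}N/4)$ thus satisfy $\omega_{n+1}\le C4^n\omega_n^{1+4/d}$. For large $N$ we have $C\omega_0^{4/d}\le2^{-d/2}$, and induction gives $\omega_n\le2^{-nd/2}\omega_0$. Hence $\omega(N/2)=0$, so $u\le N/(2t)$, which contradicts the definition of $N$.
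\end{proof}

\end{document}
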